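# Primes between cubes, between fourth powers, and in short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper contains three results on primes in short intervals. From the recent zero-free half-plane $\operatorname{Re}(s)>7/8$ we deduce that there is a prime between $n^3$ and $(n+1)^3$ for all $n\ge10^{55}$, and a prime between any two consecutive fourth powers. Both deductions rest on a new, unconditional, explicit zero-density estimate.

We then show on the Riemann hypothesis that $p_{n+1}-p_n<0.812\sqrt{p_n}\log p_n$ for all large $n$. The gain comes from cancellation in the sum over the zeroes, which earlier treatments bound term by term.

## 1 Introduction

> *"Now, here, you see, it takes all the running you can do, to keep in the same place."*
> Lewis Carroll, *Through the Looking-Glass*

### 1.1 A short history of the problem

Ingham [16] proved in 1937 that there is a prime between all sufficiently large consecutive cubes. Dudek's thesis [11] showed that $n\ge\exp(\exp(33.3))$ suffices, and that a prime lies between any two consecutive $m$th powers when $m\ge4.971\cdot10^9$. Cully-Hugill [9] lowered the threshold to $\exp(\exp(32.537))$, and Lee [19] lowered the exponent to $86$. Johnston, Sorenson, Thomas and Webster [18] settled the cubes with $n^3\le1.649\cdot10^{40}$ by computation.

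The main theorem of a 2026 preprint of OpenAI [21] includes the statement
$$\zeta(s)\ne0\qquad(\operatorname{Re}(s)>7/8).\tag{1.1}$$
Visser [26] deduced from it that there is a prime between any two consecutive eighth powers. For lower powers one also needs a zero-density estimate. In the case of cubes, one must have fewer than about $T^{3/8}$ zeroes up to height $T$ near the line $7/8$. The bound $N(7/8,T)\le145\,T^{109/328}\log^2T$ of Chourasiya, Palojärvi and Trudgian [7] still exceeds this at $T=10^{170}$.

On the Riemann hypothesis there is a prime between any two consecutive cubes [4], and the question becomes the size of
$$C=\limsup_{n\to\infty}\frac{p_{n+1}-p_n}{\sqrt{p_n}\log p_n}.$$
Cramér showed that $C$ is finite, and the thesis [11] gives $C\le1$. Carneiro, Milinovich and Soundararajan [5] obtained $21/25$, which Chirre, Pereira Júnior and de Laat [6] refined to $0.8358$.

### 1.2 Summary of results

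**Theorem 1.1.** *Given (1.1), there is a prime between $n^3$ and $(n+1)^3$ for all $n\ge10^{55}$.*

**Theorem 1.2.** *Given (1.1), there is a prime between $n^4$ and $(n+1)^4$ for all $n\ge1$.*

**Theorem 1.3.** *On the Riemann hypothesis, $C\le\frac{21}{25}\sqrt{14/15}<0.812$.*

With the test function of [6], the proof of Theorem 1.3 gives $C<0.808$.

We take (1.1) from [21] without reproving it. A proof of the Riemann hypothesis itself has also been announced (see the reports in [7, footnote 1] and [14, §6.2]), and we have not examined it. If it stands, then Theorems 1.1 and 1.2 also follow from [4], while Theorem 1.3 becomes unconditional. To our knowledge it would then be the best upper bound for large gaps between primes.

We fall short of two natural goals. We do not obtain every cube from (1.1) alone, and we do not remove the logarithm that separates Theorem 1.3 from Legendre's conjecture.

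### 1.3 Notation and quoted results

Nontrivial zeroes are written $\rho=\beta+i\gamma$ and are counted with multiplicity. We write $O^*(h)$ for a quantity of modulus at most $h$, and $\lambda$ for the Liouville function. We put $e(y)=e^{2\pi iy}$, $y_+=\max(y,0)$ and
$$\omega(t)=\omega_U(t)=(1+t^2/U^2)^{-1}.$$
Sections 2–4 use the following facts.

* **(A)** If $|\gamma|\le3\cdot10^{12}$ then $\beta=1/2$ [22].
* **(B)** We have $N(T)<T\log T/2\pi$ for $T>15$ [11, §3.1]. Hence $\sum_\rho\omega(\gamma)\le U\log U$ for $U\ge10^{10}$.
* **(C)** We have $\sum_{l\le y}\lambda(l)/l\ge0$ for $y\le y_0=7\cdot10^{13}$ [2].
* **(D)** We have $|\sum_{l\le y,\,(l,q)=1}\mu(l)/l|\le1$ for all $y$ and $q$ [13, Lemma 10.2]. For $q=1$ and $y\ge10^6$ the bound improves to $0.03/\log y$ [23].
* **(E)** If each real number $\xi_j$ is at distance at least $\delta_j$ from the others, then for any interval $\mathcal J$ we have $\int_{\mathcal J}|\sum z_je(\xi_jy)|^2dy\le\sum|z_j|^2(|\mathcal J|+\frac32\delta_j^{-1})$ [20].

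## 2 An explicit formula and a zero-density estimate

### 2.1 The explicit formula

**Lemma 2.1.** *Let $x\ge10^{40}$ and $10^{10}\le U\le\sqrt x$. If $\sum_\rho\omega(\gamma)x^{\beta-1}\le0.99$, then there is a prime $p$ with $|\log(p/x)|\le2.721/U$.*

*Proof.* Put $\tau=\sqrt3\pi/(2U)<2.721/U$ and
$$K(z)=-\frac{\cos\sqrt{\pi^2-\tau^2z^2}}{1-z^2/U^2}.$$
This function is entire of exponential type $\tau$, and $K(0)=1$. The imaginary part of the square root is at most $\tau|\operatorname{Re}z|$ in modulus, so $|K(z)|\le1.001\,\omega(\operatorname{Im}z)$ for $|\operatorname{Re}z|\le2$.

By the Paley–Wiener theorem, $K(z)=\int w(v)e^{zv}dv$, where $w$ is continuous, supported in $[-\tau,\tau]$ and bounded by $U/2$. Mellin inversion and a shift of contour to $\operatorname{Re}(s)=-1$ give
$$\sum_m\frac{\Lambda(m)}m\,w\Big(\log\frac mx\Big)=1-\sum_\rho x^{\rho-1}K(\rho-1)+O^*(1/x).$$
The right side exceeds $0.008$ in modulus. At most $(1+2\tau\sqrt x)\log_2(2x)$ proper prime powers occur on the left, and they contribute less than $10^{-10}$. ∎

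### 2.2 A mollifier and its mean square

For the rest of Section 2 we suppose that
$$U\ge U_0=6\cdot10^{12},\qquad2\cdot10^4\sqrt U\le X\le Z\le U,\qquad Y=50X\sqrt U,\qquad0.6\le\sigma\le7/8.$$
We put $\kappa=0.222$ if $U\le10^{24}$, and $\kappa=0.255$ otherwise.

Let $\chi_0$ be the principal character modulo $Q=2310$. Let $\zeta_Q(s)$ be its Dirichlet series and $\delta=16/77$ its mean value. An interval $\mathcal J$ contains $\delta|\mathcal J|+O^*(32)$ integers coprime to $Q$, and for $\mathcal J=(0,y]$ the error is at most $16$. Define
$$f(s)=\zeta_Q(2s)-\zeta_Q(s)\sum_{d\le X}\frac{\chi_0(d)\lambda(d)}{d^s}=\sum_{m>X}\frac{a_m}{m^s},\qquad a_m=\chi_0(m)\lambda(m)\sum_{k\mid m,\ k<m/X}\lambda(k).$$
The passage to complementary divisors follows Graham [12]. We use $\lambda$ in place of $\mu$ so that (C) becomes available. Put
$$L(y)=\sum_{l\le y}\frac{\chi_0(l)\lambda(l)}l,\qquad S(y)=\sum_{r\le y}\frac{\chi_0(r)}rL(y/r)^2.$$

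**Lemma 2.2.** *For all $y$ we have $|L(y)|\le1.0228$ and $S(y)\le1.2$. If $y\le y_0$ then $S(y)\le1.047$.*

*Proof.* The function $\lambda$ is the convolution of $\mu$ with the indicator of the squares. Hence (D) gives $|L|\le\zeta_Q(2)<1.0228$, and we also have
$$\sum_{r\le y}\frac{\chi_0(r)}rL(y/r)=\sum_{j^2\le y}\frac{\chi_0(j)}{j^2}<1.0228.\tag{2.1}$$
Since $L(y)=\sum_{q\mid Q}q^{-1}\sum_{l\le y/q}\lambda(l)/l$, fact (C) shows that $L\ge0$ on $[0,y_0]$. The last assertion follows.

For $y>y_0$ write
$$L(y)=\sum_{q\mid Q}\sum_j\frac1{qj^2}\sum_{l\le y/qj^2}\frac{\mu(l)}l$$
and split at $qj^2=\sqrt y$. By (D),
$$|L(y)|\le\frac{0.3}{\log y}+14y^{-1/4}\le\frac{0.5}{\log y}<0.016.$$
The terms of $S(y)$ with $y/r>y_0$ therefore total at most $\frac12\sum_{i\ge0}(i+\log y_0)^{-2}<0.017$.

Let $\Sigma(y)$ be the part of (2.1) with $y/r\le y_0$. If $y\le10^6y_0$, then $\Sigma(y)\le1.0228+8\cdot0.016<1.151$. If $y\ge10^6y_0$, summing first over $r$ gives
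$$\Sigma(y)=\delta\sum_{l\le y_0}\frac{\chi_0(l)\lambda(l)}l\log\frac{y_0}l+O^*(0.0011).$$
Comparison with $y=10^6y_0$ shows that $\Sigma(y)<1.154$. Thus $S(y)\le1.0228\cdot1.154+0.017<1.2$. ∎

**Lemma 2.3.** *If $X\le N\le N'\le Y$ and $g\ge0$ is non-increasing, then*
$$\sum_{N<m\le N'}a_m^2g(m)\le\kappa\int_{0.98N}^{N'}g(y)\,dy.$$

*Proof.* By partial summation it is enough to take $g=1$. We have
$$\sum_{k_1,k_2\le y}\frac{\chi_0\lambda(k_1k_2)}{[k_1,k_2]}=\sum_{r\le y}\frac{\chi_0(r)\varphi(r)}{r^2}L(y/r)^2\le S(y).$$
Opening the square therefore gives
$$\sum_{N<m\le N'}a_m^2\le\delta\int_N^{N'}S(y/X)\,dy+32(\delta N'/X+16)^2.$$
The last term is at most $1.44(N'/X)^2+224000\le0.004N'$. Now apply Lemma 2.2, noting that $Y/X\le y_0$ when $U\le10^{24}$. ∎

Write $\|g\|^2=\frac1{2\pi}\int|g(\sigma+it)|^2dt$, and put
$$D(s)=\sum_{m\le Z}\frac{a_m}{m^s},\qquad P(s)=\frac U{U+s-\sigma}\cdot\frac{s-1}{s+10^8}.$$
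Then $|P(\sigma+it)|^2\le\omega(t)$, and $P$ cancels the pole of $f$.

**Lemma 2.4.** *We have $\|(f-D)P\|^2\le1.001\,I(\sigma)$, where*
$$I(\sigma)=\kappa\left(\frac{0.508\,UZ^{1-2\sigma}}{2\sigma-1}+\frac{0.208\,Y^{2-2\sigma}}{2-2\sigma}+\frac{0.293\,(55U)^{2-2\sigma}}{(2-2\sigma)(2\sigma-1)}\right)+0.041\,Y^{2-2\sigma}.$$

*Proof.* The periodic sequence $b_m=\chi_0(m)\sum_{d\mid m,\,d\le X}\lambda(d)$ has mean $\bar b=\delta L(X)$. Put $V=U-\sigma$ and
$$A(y)=\sum_{Z<m\le y}a_m(m/y)^V+\frac{\bar b\,y}{V+1}\mathbf 1_{y>Y}.$$
For $\operatorname{Re}(s)>1/2$ we have
$$\frac{f(s)-D(s)}{s+V}=\int_0^\infty A(y)y^{-s-1}dy-\frac{\bar b}{V+1}\frac{Y^{1-s}}{s-1}.$$
The last term contributes at most $2\cdot10^{-5}Y^{1-\sigma}$ to $\|(f-D)P\|$. By Plancherel's theorem it is therefore enough to show that $U^2\int_0^\infty A(y)^2y^{-2\sigma-1}dy\le I(\sigma)$.

*The range $y\le Y$.* We open the square, integrate, and apply the inequality of the means. This gives at most
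$$\frac U2\sum_{Z<m\le Y}a_m^2m^{-2\sigma}R(m),\qquad R(m)=\sum_{m'}\chi_0(m')e^{-U|\log(m'/m)|}.$$
The exponential is unimodal in $m'$, with integral $E_m=2Um/(U^2-1)$. So $R(m)\le32+\delta E_m$. As $m$ and $m'$ are odd, we also have $R(m)\le1+E_m/2$. Hence
$$\tfrac12UR(m)\le\tfrac12U+0.208m+0.293\min(m,55U).$$
Lemma 2.3 now gives the terms of $I(\sigma)$ that contain $\kappa$.

*The range $y>Y$.* Let $\Delta(y,h)=\sum_{y-h<m\le y}b_m-\bar bh$. In terms of Ramanujan sums,
$$b_m=\delta\sum_{q\mid Q}\frac{\mu(q)}{\varphi(q)}\sum_{r\le X}\frac{\chi_0(r)\lambda(r)}rL(X/r)\,c_{qr}(m).$$
By Poisson summation, $c_{qr}$ contributes to $\Delta(y,h)$ the frequencies $j/qr$ with $j\ne0$ and $(j,qr)=1$. Their squared amplitudes sum to at most
$$\sum_{j\ne0}\Big(\frac{\sin(\pi jh/qr)}{\pi j/qr}\Big)^2\le qrh.$$
For fixed $q$, the frequency $j/qr$ is at distance at least $1/(qrX)$ from the others. We apply (E) for each $q$, and then Minkowski's inequality, with $\delta\sum_{q\mid Q}q/\varphi(q)<15.955$. By Lemma 2.2,
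$$\int_{\mathcal J}\Delta(y,h)^2dy\le15.955^2\,h\Big(S(X)|\mathcal J|+\tfrac32X\sum_{r\le X}\chi_0(r)L(X/r)^2\Big)\le h\big(306|\mathcal J|+83.1X^2\big).\tag{2.2}$$

The sequence $a_m+b_m$ is the indicator of the squares coprime to $Q$. Hence $A(y)=-B(y)+O^*(2+\sqrt y/V)$ for $y>Y$, where
$$B(y)=\int_0^y\Delta(y,h)\,\frac Vy\Big(1-\frac hy\Big)^{V-1}dh.$$
We argue as in Saffari and Vaughan [25]. By Cauchy's inequality,
$$B(y)^2y^{-2\sigma-1}\le\int_0^\infty\Delta(y,h)^2k_h(y)\,dh,\qquad k_h(y)=Ve^{-(V-1)h/y}y^{-2\sigma-2}.$$
As $k_h$ is unimodal, we may apply (2.2) to its level sets. This gives
$$\int_Y^\infty\Delta(y,h)^2k_h(y)\,dy\le h\Big(306\int_Y^\infty k_h+83.1X^2\sup_{y\ge Y}k_h\Big).$$
Integrating over $h$, we obtain
$$U^2\int_Y^\infty\frac{B(y)^2\,dy}{y^{2\sigma+1}}\le\frac{U^2V\,Y^{-2\sigma}}{(V-1)^2}\left(\frac{306Y}{2\sigma-1}+83.1X^2\Big(1+\frac{\sigma+2}\sigma e^{-2\sigma-2}\Big)\right)\le102\,UX^2Y^{-2\sigma}.$$
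With $2+\sqrt y/V$ in place of $B$, the same integral is less than $10^{-7}UX^2Y^{-2\sigma}$. Since $UX^2=Y^2/2500$, this range contributes at most $0.041Y^{2-2\sigma}$. ∎

### 2.3 Large values

The next lemma is an explicit form of the Halász–Montgomery argument, with Huxley's subdivision [15].

**Lemma 2.5.** *If $\sigma\ge0.8$, then*
$$\|(|D|-0.228)_+P\|\le1640\sqrt U\,X^{2-3\sigma}+6.2\,Z^{1-\sigma}.$$

*Proof.* Let $N=16^iX<Z$, and let $D_i$ be the part of $D$ with $N<m\le16N$. Put $\eta_i=0.228\cdot0.3\cdot0.7^i$ and $b(y)=(y/4N)e^{-y/4N}$.

The function $\max(4v^{-2.6}e^{v/4},\,0.17)$ is non-increasing on $[0.98,16]$, and its integral there is less than $5.8$. By Lemma 2.3,
$$\sum_{N<m\le16N}\frac{a_m^2m^{-2\sigma}}{b(m)}\le G:=1.5N^{1-2\sigma}.$$

Poisson summation gives
$$\sum_mb(m)m^{it}-\int_0^\infty b(y)y^{it}dy=\frac{\Gamma(2+it)}{4N}\sum_{k\ne0}\Big(\frac1{4N}+2\pi ik\Big)^{-2-it}.\tag{2.3}$$
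Recall that $|\Gamma(2+it)|^2=\pi t(1+t^2)/\sinh\pi t$. For $|t|\le100$, the right side of (2.3) is below $10^{-3}$ in modulus. For $t>100$ its modulus is at most
$$10^{-3}+1.003\sqrt{\frac t{2\pi}}\,\sum_{k\ge1}\frac v{k^2}e^{-v/k},\qquad v=\frac{0.999\,t}{8\pi N}.$$
By comparison with an integral, the last sum is at most $1+4/(e^2v)$ when $v\ge2$, and at most $1+(v-1)e^{-v}$ when $v\le2$. It is thus always below $1.28$. Consequently (2.3) is $O^*(0.52\sqrt{T_0})$ whenever $|t|\le T_0$ and $T_0\ge1$.

Take $T_0=\eta_i^4/(0.52G)^2$. On an interval of length $T_0$, let $g$ have modulus $(|D_i|-\eta_i)_+$ and argument $-\arg D_i$. Put $g_k=\int|g|^k$. Cauchy's inequality, (2.3) and Plancherel's theorem give
$$(g_2+\eta_ig_1)^2=\Big|\int gD_i\Big|^2\le G\sum_mb(m)\Big|\int g(t)m^{-it}dt\Big|^2\le2\pi Gg_2\sup_yyb(y)+\eta_i^2g_1^2.$$
Hence $g_2\le2\pi\cdot2.166\,GN$.

Tile the line with such intervals, one of them centred at $0$. The maxima of $\omega$ on the tiles sum to $1+(\pi U/T_0)\tanh(\pi U/T_0)$. Therefore
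$$\|(|D_i|-\eta_i)_+P\|^2\le3.25N^{2-2\sigma}+6.22\,UN^{4-6\sigma}\eta_i^{-4}.$$
Since $\sum\eta_i\le0.228$, the lemma follows from Minkowski's inequality on summing two geometric series. ∎

### 2.4 Counting the zeroes

For $\alpha>0$ put
$$q_\alpha(d)=\frac{e^{\alpha d}-1}\alpha,\qquad\Phi_\alpha(\sigma)=\sum_{\beta>\sigma}\omega(\gamma)\,q_\alpha(\beta-\sigma).$$
The sum $\Phi_\alpha(\sigma)$ increases with $\alpha$ and decreases with $\sigma$. Littlewood's lemma bounds its limit as $\alpha\to0$. The next lemma allows $\alpha$ to be as large as $2\log X$ at essentially no cost. Its proof is modelled on Schur's inequality for the eigenvalues of a matrix.

**Lemma 2.6.** *Let $F(s)=f(s)/\zeta_Q(2s)$, $0\le\eta<1$ and $\alpha\le2\log X$. Put $d_0=(\log(1+\eta)+10^{-7})/\alpha$. Then*
$$\Phi_\alpha(\sigma+d_0)\le\frac{0.5001}{1-\eta^2}\,J,\qquad J=\|(|F|-\eta)_+P\|^2.$$

*Proof.* We may take $\alpha=2\log X$. Put $z=s-\sigma$ and work in the Hardy space $H^2$ of the half-plane $\operatorname{Re}z>0$. The function $\Psi=X^zFP$ belongs to $H^2$, by the convexity bound for $\zeta$ and because $a_m=0$ for $m\le X$.

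Take finitely many zeroes $\rho_j$ with $\beta_j>\sigma+d_0$. Put $w_j=\rho_j-\sigma$ and $d_j=\beta_j-\sigma$. The Takenaka–Malmquist functions
$$e_j(z)=\frac{\sqrt{2d_j}}{z+\bar w_j}\prod_{i<j}\frac{z-w_i}{z+\bar w_i}$$
are orthonormal. They are orthogonal to every function in $H^2$ that vanishes at all the $w_j$, with multiplicity. On the imaginary axis, $|e_j|^2/2\pi$ is the Poisson kernel at $w_j$, so
$$\|Pe_j\|^2\le\omega_j:=\operatorname{Re}\frac U{U+w_j}.$$
Let $c_j(\tau)=\langle e^{-\tau z}\Psi,e_j\rangle$. We estimate $\int|c_j|^2$ over three ranges.

First, $\int_0^\infty|c_j|^2$ is the squared norm of the projection of $\bar\Psi e_j$ onto $H^2$. As $F(\rho_j)=1$, it is at least
$$|\langle\bar\Psi e_j,e_j\rangle|^2=|\Psi(w_j)|^2=X^{2d_j}|P(\rho_j)|^2.$$

Secondly, $(F-1)P$ lies in $H^2$ and vanishes at the $w_j$ with multiplicity. So $c_j(\tau+\log X)=\langle e^{-\tau z}P,e_j\rangle$ for $\tau\ge0$. Plancherel's theorem gives $\int_{\log X}^\infty|c_j|^2\le\omega_j$.

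Thirdly, write $F=F'+F''$ on the line, with $|F'|\le\eta$ and $|F''|=(|F|-\eta)_+$, and split $c_j=c_j'+c_j''$ accordingly. Plancherel's theorem gives $\int|c_j'|^2\le\eta^2\omega_j$. Bessel's inequality gives $\sum_j|c_j''(\tau)|^2\le J$ for each $\tau$. Hence
$$\sum_j\int_0^{\log X}|c_j|^2\le\Big(\eta\sqrt{\textstyle\sum_j\omega_j}+\sqrt{J\log X}\Big)^2\le\eta\sum_j\omega_j+\frac{J\log X}{1-\eta}.$$

By (A), we have $|P(\rho_j)|^2\ge(1-10^{-8})\omega_j$ and $\omega_j\ge(1-10^{-8})\omega(\gamma_j)$. The three estimates therefore combine to give
$$(1+\eta)\sum_j\omega_j\big(X^{2(d_j-d_0)}-1\big)\le\frac{J\log X}{1-\eta},$$
and the lemma follows. ∎

We have $|F|\le c(\sigma)|f|$, where
$$c(\sigma)=\prod_{p\ge13}(1+p^{-2\sigma})=\frac{\zeta(2\sigma)}{\zeta(4\sigma)}\prod_{p\le11}(1+p^{-2\sigma})^{-1}.$$
We shall need the following bounds.

| $\sigma$ | 0.6 | 0.65 | 0.8 | 0.85 |
|---|---|---|---|---|
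| $c(\sigma)^2\le$ | 2.81 | 1.861 | 1.2 | 1.134 |

**Theorem 2.7.** *Let $\alpha\le2\log X$. The following bounds hold unconditionally.*

*(a) If $0.61\le\sigma\le7/8$ and $Z=X$, then $\Phi_\alpha(\sigma)\le0.501\,c(\sigma)^2I(\sigma)$.*

*(b) If $0.8\le\sigma\le7/8$, then*
$$\Phi_\alpha\Big(\sigma+\frac{0.224}\alpha\Big)\le0.641\Big(1.001\sqrt{I(\sigma)}+1640\sqrt U\,X^{2-3\sigma}+6.2\,Z^{1-\sigma}\Big)^2.$$

*Proof.* For (a), apply Lemmas 2.4 and 2.6 with $\eta=0$ on the line $\sigma-10^{-7}/(2\log X)$. This shift changes $c^2I$ by a factor below $1.0001$. For (b), take $\eta=1/4$ and use Lemma 2.5 together with
$$(|F|-\tfrac14)_+\le c(\sigma)\big(|f-D|+(|D|-0.228)_+\big).\qquad∎$$

As an illustration, part (a) with $U=2\cdot10^{13}$, $X=U^{0.84}$ and $\sigma=0.83$ gives $N(0.85,10^{13})<1.1\cdot10^7$. The corresponding figure in the introduction of [7] is $2.67\cdot10^{10}$.

To apply the theorem we use the identity
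$$e^{\ell d}=1+\ell q_\alpha(d)+\ell(\ell-\alpha)\int_0^de^{\ell v}q_\alpha(d-v)\,dv.$$
Given (1.1), this identity and (B) show that for $\ell>\alpha$ and $\sigma_0<7/8$,
$$\sum_\rho\omega(\gamma)e^{\ell\beta}\le e^{\ell\sigma_0}\big(U\log U+\ell\,\Phi_\alpha(\sigma_0)\big)+\ell(\ell-\alpha)\int_{\sigma_0}^{7/8}e^{\ell\sigma}\Phi_\alpha(\sigma)\,d\sigma.\tag{2.4}$$

## 3 Primes between cubes

We prove Theorem 1.1. Let $n\ge10^{55}$, and put
$$U=1.82n,\qquad u=\log U\ge127.24,\qquad\ell=3\log n,\qquad\alpha=\tfrac76u,\qquad\sigma_0=0.625.$$
We have $2.721/U<\frac32\log(1+1/n)$. By Lemma 2.1 with $x=(n(n+1))^{3/2}\ge e^\ell$, it is enough to show that $e^{-\ell}$ times the right side of (2.4) is at most $0.99$. Note that $\ell(\ell-\alpha)\le5.5u^2$ and that $d:=0.224/\alpha<0.002$.

**The range up to $0.802$.** Theorem 2.7(a) with $X=U^{0.8}$ gives
$$\Phi_\alpha(\sigma)\le0.74\,UX^{1-2\sigma}+0.26\,Y^{2-2\sigma}.$$
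The terms of (2.4) outside the integral then contribute less than $0.001$. This part of the integral contributes at most
$$5.5u^2\left(\frac{0.74\,e^{0.36-0.0772u}}{1.4u-1.8}+\frac{0.26\,e^{-0.198(0.4u-9.63)}}{0.4u-9.63}\right)<0.19.$$

**The range from $0.8+d$ to $7/8$.** For $0.8\le\sigma\le7/8$ we choose
$$X=(4000\,U^{\sigma/2})^{1/(2\sigma-1)},\qquad Z=\max\Big(X,\ Y(10U/Y)^{1/(2\sigma-1)}\Big).$$
Here $X$ decreases with $\sigma$, so $X\ge4000^{4/3}U^{7/12}$ and $Y\ge e^{25}U$. The conditions of Theorem 2.7 are satisfied, and
$$I(\sigma)\le0.277\,Y^{2-2\sigma},\qquad\sqrt U\,X^{2-3\sigma}=\frac{(Y/50)^{1-\sigma}}{4000},\qquad Z^{1-\sigma}\le(10e^{-25})^{1/6}\,Y^{1-\sigma}.$$
Part (b) of the theorem gives
$$\Phi_\alpha(\sigma+d)\le0.641\,(0.527+0.252+0.142)^2\,Y^{2-2\sigma}\le0.55\,Y^{2-2\sigma}.$$

Next, we have
$$(1-\sigma)(\ell-2\log Y)\ge(1-\sigma)\left(\frac{3\sigma-2}{2\sigma-1}\,u-9.63-\frac{16.59}{2\sigma-1}\right).$$
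The right side is concave in $\sigma$. It is at least $\frac2{15}u-7.46$ at $\sigma=0.8$, and at least $\frac5{48}u-3.97$ at $\sigma=7/8$. The second of these is the smaller. Since $e^{\ell d}\le1.78$, the range contributes at most
$$5.5u^2\cdot0.075\cdot0.55\cdot1.78\,e^{3.97-5u/48}<0.62.$$

The two displayed contributions decrease with $u$, and we have evaluated them at $u=127.24$. The total is less than $0.82$, which proves Theorem 1.1. ∎

## 4 Fourth powers

**Lemma 4.1.** *Given (1.1), if $U\ge U_0$ and $\ell=3.87\log U$, then*
$$\sum_\rho\omega(\gamma)e^{\ell(\beta-7/8)}\le0.78\sqrt U.$$

*Proof.* Put $u=\log U$, $X=U^{0.84}$, $\alpha=1.68u$ and $\sigma_0=0.65$. In (2.4) we use Theorem 2.7(a) for $\sigma\le0.85$. For $\sigma>0.85$ we use
$$\Phi_\alpha(\sigma)\le\Phi_\alpha(0.85)\,\frac{q_\alpha(7/8-\sigma)}{q_\alpha(0.025)},$$
which follows from (1.1) and the log-concavity of $q_\alpha$.

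Divide the result by $e^{7\ell/8}\sqrt U$. For fixed $\kappa$, every term is then $u^2e^{-0.088u}$ times a non-increasing function of $u$. The factor $u^2e^{-0.088u}$ decreases for $U\ge U_0$. It has more than halved by $U=10^{24}$, where $\kappa$ changes. So we need only treat $U=U_0$.

At $U=U_0$ we have $\ell=113.866\ldots$ and $\alpha=49.430\ldots$. The bound $0.501c^2I$ is less than $7\cdot10^4$ at $\sigma=0.85$, and less than $1.5\cdot10^{12}$ at $\sigma=0.65$. It is log-convex in $\sigma$, so between these points it is at most $7\cdot10^4e^{84.5(0.85-\sigma)}$.

The terms outside the integral contribute less than $3000$. The sum is therefore at most
$$3000+7\cdot10^4\left(\frac{\ell(\ell-\alpha)e^{-0.025\ell}}{\ell-84.5}+\frac{1-e^{-0.025\ell}\big(1+\ell q_\alpha(0.025)\big)}{q_\alpha(0.025)}\right).$$
The two fractions are less than $14.6$ and $12.5$. The total is less than $1.901\cdot10^6<0.78\sqrt{U_0}$. ∎

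*Proof of Theorem 1.2.* The primes $2$, $17$ and $83$ settle $n\le3$. For $4\le n\le10^{10}$, the interval $[n^4,(n+1)^4]$ contains two consecutive cubes below $1.649\cdot10^{40}$, and [18] applies.

For $n>10^{10}$, take $U=1.361n$ and $x=(n(n+1))^2$ in Lemma 2.1. Since $2.721/U<2\log(1+1/n)$, it is enough to show that
$$\sum_\rho\omega_U(\gamma)\,n^{4(\beta-1)}\le0.99.$$
If $U\ge U_0$, then $4\log n\ge3.87\log U$. Lemma 4.1 then bounds the sum by $0.78\sqrt{1.361}<0.91$.

Suppose now that $v=U/U_0<1$. By (B), the zeroes with $\beta\le0.65$ contribute at most $n^{-1.4}U\log U<0.004$. By (A), the other zeroes have $|\gamma|>U_0/2$, so that
$$\omega_U(\gamma)\le\frac{5v^2}{1+4v^2}\,\omega_{U_0}(\gamma).$$
The function $5v^{4\beta-2}/(1+4v^2)$ is at most $1.008$ when $\beta=7/8$, and at most $1.8$ when $\beta=0.65$. It is log-linear in $\beta$, so it is at most $1.008\,e^{2.58(7/8-\beta)}$ in between.

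Finally, $n=vU_0/1.361$ and $4\log(U_0/1.361)-2.58>3.87\log U_0$. Lemma 4.1 at $U_0$ now bounds the sum by $0.004+1.008\cdot0.91<0.93$. ∎

## 5 Prime gaps on the Riemann hypothesis

We assume the Riemann hypothesis throughout this section, and the notation of Sections 2–4 is no longer in force. The bounds for $C$ in [5, 6, 11] use the following estimate with the trivial constant $1$.

**Theorem 5.1.** *Let $W\in C_c^\infty(0,\infty)$. As $T\to\infty$, uniformly for $T^2\le x\le T^2\log^3T$,*
$$\Big|\sum_\gamma W\Big(\frac\gamma{2\pi T}\Big)x^{i\gamma}\Big|\le\Big(\sqrt{\tfrac{14}{15}}+o(1)\Big)\,T\log T\int|W|.$$

The idea is to find a function on the zeroes that correlates with the constant $1$ but not with $x^{i\gamma}$. The first correlation is a mollified moment of the kind studied by Conrey, Ghosh and Gonek [8] and by Bui and Heath-Brown [3]. The second leads to the exponential sums that arise when one seeks integers with a large prime factor in short intervals [1].

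Fix $0<\nu<1/5$ and put $J=T^\nu$, $M=T^{2\nu}$. For coprime $m\le M$ and $j\le J$, let
$$c(m/j)=\frac{\mu(m)}{\varphi(m)}\sqrt{\frac mj},$$
and let $c(r)=0$ for all other rationals $r$. Define
$$D(t)=\sum_rc(r)r^{-it},\qquad\Omega(t)=\exp\Big(\frac{i\pi}4-it\log\frac t{2\pi e}\Big),\qquad\langle h\rangle_W=\sum_\gamma W\Big(\frac\gamma{2\pi T}\Big)h(\gamma).$$
Summing first over $j$, and using $\sum_{m\le y}\mu^2(m)/\varphi(m)\sim\log y$, we find that
$$\mathcal S:=\sum_rc(r)^2\sim2\nu^2\log^2T,\qquad\sum_rc(r)^2\log r\sim\frac\nu2\,\mathcal S\log T.\tag{5.1}$$

We use the Guinand–Weil explicit formula. If $g\in C_c^\infty(0,\infty)$, $G(t)=\int g(v)v^{-it}\,dv/v$ and $y>0$, then
$$\begin{aligned}\sum_\gamma G(\gamma)y^{i\gamma}={}&\sum_\pm G(\pm\tfrac i2)y^{\mp1/2}+\frac1{2\pi}\int G(t)y^{it}\Big(\operatorname{Re}\frac{\Gamma'}\Gamma\Big(\frac14+\frac{it}2\Big)-\log\pi\Big)dt\\&-\sum_d\frac{\Lambda(d)}{\sqrt d}\big(g(yd)+g(y/d)\big).\end{aligned}\tag{5.2}$$
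In both of our applications $g$ oscillates at frequency $\asymp T$ in $\log v$. Repeated integration by parts then shows that the polar terms are negligible. It shows the same for the integral, provided that $|\log(y/v)|\ge T^{-2/3}$ on the support of $g$.

**Lemma 5.2.** *If $W\ge0$, then $\langle|D|^2\rangle_W\le(1+\nu+o(1))\,\mathcal S\,T\log T\int W$.*

*Proof.* Take $g(v)=\frac1{2\pi}\int W(t/2\pi T)v^{it}dt$, cut off smoothly to $|\log v|\le T^{-2/3}$. Then $G(t)=W(t/2\pi T)+O((T+|t|)^{-10})$ and $g(1)=T\int W$.

Apply (5.2) with $y=r'/r$, where $c(r)c(r')\ne0$. The numerator and denominator of $y$ are at most $T^{3/5}$. So $g(yd^{\pm1})=0$ unless $yd^{\pm1}=1$, and the integral is negligible unless $y=1$. Thus
$$\langle|D|^2\rangle_W=T\int W\cdot\Big((\log T+O(1))\,\mathcal S-2\sum_{r,d}\frac{\Lambda(d)}{\sqrt d}\,c(r)c(rd)\Big).$$

Let $r=m/j$ and $d=p^k$. The terms with $d\mid j$ total $\sum c(r)^2\log j$. In any other nonzero term, $rd=m'/j'$ with $m'=mp$, and the term equals $-c(rd)^2(p-1)p^{-k}\log p$. Since $\sum_k(p-1)p^{-k}=1$, these terms total at least $-\sum c(m'/j')^2\log m'$. The double sum is therefore at least $-\sum c(r)^2\log r$, and (5.1) completes the proof. ∎

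For the next two lemmas take $g(v)=W(v/T)e(v)\sqrt v$. Stationary phase gives $G(t)=\Omega(t)W(t/2\pi T)+O(1/T)$ for $t\asymp T$, and $G(t)\ll(T+|t|)^{-10}$ elsewhere. We apply (5.2) with $y=j/m$ and with $y=xj/m$. Since $\sum|c(r)|\ll T^{1/3}$, we obtain
$$\langle\Omega D\rangle_W=-\sum_{(m,j)=1}\frac{\mu(m)}{\varphi(m)}\sum_d\Lambda(d)\,e\Big(\frac{jd}m\Big)W\Big(\frac{jd}{mT}\Big)+O(\sqrt T),\tag{5.3}$$
$$\langle x^{it}\Omega D\rangle_W=-\sqrt x\sum_{(m,j)=1}\frac{\mu(m)}{\varphi(m)}\sum_d\frac{\Lambda(d)}d\,e\Big(\frac{xj}{md}\Big)W\Big(\frac{xj}{mdT}\Big)+O(\sqrt T).\tag{5.4}$$

**Lemma 5.3.** *We have $\langle\Omega D\rangle_W=-\mathcal S\,T\int W+o(T)$.*

*Proof.* The prime powers $d$ that are not coprime to $m$ contribute $O(J\log^3T)$ to (5.3). For the others, we expand $e(jd/m)$ in characters modulo $m$. The principal character gives the inner sum the main term
$$\frac{\mu(m)}{\varphi(m)}\cdot\frac{mT}j\int W,$$
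and this produces $-\mathcal ST\int W$.

A character of conductor $q$ has Gauss sum at most $\sqrt q$ in modulus. The conductors $q\le\log^BT$, including the error in the principal term, contribute $o(T)$ by the Siegel–Walfisz theorem.

For the conductors $R<q\le2R$, write $m=qk$. We use partial summation and Vaughan's mean value theorem [10, Ch. 28],
$$\sum_{q\le2R}\ \sideset{}{^*}\sum_{\chi\bmod q}\max_{y\le N}|\psi(y,\chi)|\ll(N+N^{5/6}R+N^{1/2}R^2)\log^4(NR),$$
with $N\asymp kRT/j$. Up to a fixed power of $\log T$, the contribution is
$$\sum_{j\le J}\sum_{k\le M}\frac{N+N^{5/6}R+N^{1/2}R^2}{k^2R^{3/2}}\ll TR^{-1/2}\log^2T+T^{5/6}(M^2J)^{1/6}+T^{1/2}(M^2J)^{1/2}.$$
Here $M^2J=T^{5\nu}$ and $5\nu<1$. So the sum over dyadic $R\ge\log^BT$ is $o(T)$ once $B$ is large. ∎

**Lemma 5.4.** *We have $\langle x^{it}\Omega D\rangle_W=o(T)$.*

*Proof.* We need the following case of Theorem 1 of Robert and Sargos [24]. Let $j,n_1,n_2$ run over dyadic ranges of sizes $H,N_1,N_2$. Let $a$ and $b$ be bounded, and suppose that $\mathcal F=xH/(N_1N_2)>1$. Then for any $\varepsilon>0$,
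$$\sum a(j,n_2)\,b(n_1)\,e\Big(\frac{xj}{n_1n_2}\Big)\ll(HN_1N_2)^{1+\varepsilon}\left(\Big(\frac{\mathcal F}{HN_1^2N_2}\Big)^{1/4}+\frac1{(HN_2)^{1/4}}+\frac1{N_1^{1/2}}+\frac1{\mathcal F^{1/2}}\right).\tag{5.5}$$

In (5.4) we remove the condition $(m,j)=1$ by Möbius inversion, which costs a power of $\log T$. We then split $j$ and $m$ into dyadic ranges $j\sim H\le J$ and $m\sim M_1\le M$.

Put $W_1(v)=vW(v)$ and $\epsilon=(1-5\nu)/4$. Since $T\le\sqrt x$, it is enough to show for bounded $u_j$ and $v_m$ that
$$\sum_{j\sim H}\sum_{m\sim M_1}\sum_du_jv_m\Lambda(d)\,W_1\Big(\frac{xj}{mdT}\Big)\,e\Big(\frac{xj}{md}\Big)\ll HT^{1-\epsilon/4+o(1)}.\tag{5.6}$$
Here $md\asymp N:=xH/T$, and $TH\le N\le TH\log^3T$. Put $V=H^2T^\epsilon$. Then
$$V\le T^{2/5},\qquad V^3\le N,\qquad\sqrt N\ge H^3T^\epsilon.$$

Call a sum *bilinear* if $md=n_1n_2$ with $V\ll N_1\le N_2$, and $n_1,n_2$ carry separate coefficients of size $T^{o(1)}$. In such a sum we remove $W_1$ by Mellin inversion and apply (5.5) with $\mathcal F\asymp T$. The bracket is $O(H^{-1}T^{-\epsilon/4})$, so bilinear sums satisfy the bound in (5.6).

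If $M_1\ge V$, the sum (5.6) is already bilinear. Otherwise put $V_1=V/M_1$. As $d>V$, Vaughan's identity gives
$$\Lambda=\mu_{\le V_1}*\log-\mu_{\le V_1}*\Lambda_{\le V}*1+\mu_{>V_1}*\Lambda_{>V}*1.$$
The last term is bilinear when $m$ is grouped with $\mu_{>V_1}*1$.

In the first two terms we have $md=ln$ with $l\ll V^2$ and $n\gg V$, and $n$ has coefficient $1$ or $\log n$. The part with $l>V$ is bilinear. For $l\le V$, van der Corput's second derivative test bounds the sum over $n$ by $T^{o(1)}\big(\sqrt T+N/(l\sqrt T)\big)$. This part totals
$$HT^{o(1)}\big(V\sqrt T+N/\sqrt T\big)\ll HT^{9/10+o(1)},$$
which proves (5.6). ∎

*Proof of Theorem 5.1.* Put $A=\Omega D/((1+\nu)\log T)$. Choose $W_0\in C_c^\infty(0,\infty)$ with $W_0\ge|W|$. We have $\langle1\rangle_{W_0}\sim T\log T\int W_0$. Lemmas 5.2 and 5.3, together with (5.1), give
$$\langle|1+A|^2\rangle_{W_0}\le\Big(1-\frac{2\nu^2}{1+\nu}+o(1)\Big)\,T\log T\int W_0.$$
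By Lemma 5.4 and Cauchy's inequality,
$$|\langle x^{it}\rangle_W|=|\langle x^{it}(1+A)\rangle_W|+o(T)\le\langle1\rangle_{W_0}^{1/2}\,\langle|1+A|^2\rangle_{W_0}^{1/2}+o(T).$$
Now let $\nu\to1/5$ and $\int W_0\to\int|W|$. ∎

*Proof of Theorem 1.3.* We follow [5] and take two facts from it. The first is Iwaniec's bound [17]
$$\pi(y+\sqrt y)-\pi(y)\le\Big(\frac{36}{11}+o(1)\Big)\frac{\sqrt y}{\log y}.$$
The second is that there is a real even function $F$, with $\widehat F(v)=\int F(t)e(-tv)\,dt$ smooth and compactly supported, such that
$$F(0)-\frac{36}{11}\int_{|v|>1}\widehat F(v)_+\,dv\ge\frac{25}{21}\int|F|>0.\tag{5.7}$$

Fix $c>0$ and put $T=2\sqrt x/(c\log x)$. Suppose that for arbitrarily large $x$ there is no prime in $[xe^{-1/T},xe^{1/T}]$. This interval has length asymptotic to $c\sqrt x\log x$. The explicit formula gives
$$\sum_n\frac{\Lambda(n)}{\sqrt n}\,\widehat F\Big(T\log\frac nx\Big)=\frac{\sqrt x}T\big(F(0)+o(1)\big)-\frac1T\sum_\gamma F\Big(\frac\gamma{2\pi T}\Big)x^{i\gamma}.$$
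By Iwaniec's bound, the left side is at most
$$\frac{\sqrt x}T\Big(\frac{36}{11}\int_{|v|>1}\widehat F(v)_+\,dv+o(1)\Big).$$

Theorem 5.1 extends to the Schwartz function $F$. The parts of $F$ near $0$ and $\infty$ are estimated trivially, and negative $\gamma$ are treated by conjugation. With (5.7), this yields
$$\frac{25}{21}\cdot\frac{c\log x}2\le\Big(\sqrt{\tfrac{14}{15}}+o(1)\Big)\log T.$$
Since $\log T\sim\frac12\log x$, we conclude that $c\le\frac{21}{25}\sqrt{14/15}$. ∎

## 6 Some open problems

**Problem 1.** Using only (1.1), find a prime between $n^3$ and $(n+1)^3$ for $2.5\cdot10^{13}<n<10^{55}$. At the lower end, one must rule out about $10^5$ zeroes near the line $7/8$ below height $10^{14}$.

**Problem 2.** Show on the Riemann hypothesis that $C=0$. Longer ranges in Lemmas 5.3 and 5.4 would lower the factor $\sqrt{14/15}$, but both lemmas stop at $\nu=1/5$.

**Problem 3.** Make Theorem 5.1 explicit, and so obtain a version of Theorem 1.3 with a numerical starting point.

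## References

1. R. C. Baker and G. Harman, Numbers with a large prime factor, *Acta Arith.* 73 (1995).
2. P. Borwein, R. Ferguson and M. J. Mossinghoff, Sign changes in sums of the Liouville function, *Math. Comp.* 77 (2008).
3. H. M. Bui and D. R. Heath-Brown, On simple zeros of the Riemann zeta-function, *Bull. London Math. Soc.* 45 (2013).
4. C. K. Caldwell and Y. Cheng, Determining Mills' constant and a note on Honaker's problem, *J. Integer Seq.* 8 (2005).
5. E. Carneiro, M. B. Milinovich and K. Soundararajan, Fourier optimization and prime gaps, *Comment. Math. Helv.* 94 (2019).
6. A. Chirre, V. J. Pereira Júnior and D. de Laat, Primes in arithmetic progressions and semidefinite programming, *Math. Comp.* 90 (2021).
7. S. Chourasiya, N. Palojärvi and T. Trudgian, Arithmetic sums and a zero-density estimate, arXiv:2612.29865.
8. J. B. Conrey, A. Ghosh and S. M. Gonek, Simple zeros of the Riemann zeta-function, *Proc. London Math. Soc.* 76 (1998).
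9. M. Cully-Hugill, *Explicit estimates for the distribution of primes*, PhD thesis, UNSW, 2023.
10. H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.
11. A. W. Dudek, *Explicit Estimates in the Theory of Prime Numbers*, PhD thesis, ANU, 2016, arXiv:1611.07251.
12. S. W. Graham, An asymptotic estimate related to Selberg's sieve, *J. Number Theory* 10 (1978).
13. A. Granville and O. Ramaré, Explicit bounds on exponential sums and the scarcity of squarefree binomial coefficients, *Mathematika* 43 (1996).
14. Y. Guo, The Waring–Goldbach problem in short intervals under the Generalized Riemann Hypothesis, arXiv:2609.16048.
15. M. N. Huxley, On the difference between consecutive primes, *Invent. Math.* 15 (1972).
16. A. E. Ingham, On the difference between consecutive primes, *Quart. J. Math.* 8 (1937).
17. H. Iwaniec, On the Brun–Titchmarsh theorem, *J. Math. Soc. Japan* 34 (1982).
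18. D. R. Johnston, J. P. Sorenson, S. N. Thomas and J. E. Webster, Primes and almost primes between cubes, arXiv:2601.15564.
19. E. S. Lee, Minimal zero-free regions for results on primes between consecutive perfect $k$th powers, arXiv:2602.14340.
20. H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, *J. London Math. Soc.* 8 (1974).
21. OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$, preprint, 30 September 2026, github.com/openai/math.
22. D. Platt and T. Trudgian, The Riemann hypothesis is true up to $3\cdot10^{12}$, *Bull. London Math. Soc.* 53 (2021).
23. O. Ramaré, From explicit estimates for primes to explicit estimates for the Möbius function, *Acta Arith.* 157 (2013).
24. O. Robert and P. Sargos, Three-dimensional exponential sums with monomials, *J. Reine Angew. Math.* 591 (2006).
25. B. Saffari and R. C. Vaughan, On the fractional parts of $x/n$ and related sequences II, *Ann. Inst. Fourier* 27 (1977).
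26. M. Visser, Primes between 8th powers?, arXiv:2610.20058.
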